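\documentclass[11pt,a4paper]{article}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[left=3cm,right=3cm,top=3cm,bottom=3.5cm]{geometry}
\usepackage[colorlinks=true,allcolors=magenta]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}{Remark}

\newcommand{\p}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\pt}{\tilde{\mathbb{P}}}
\newcommand{\Et}{\tilde{\mathbb{E}}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\Cz}{\mathcal{C}_0}
\newcommand{\norm}[1]{\lVert#1\rVert_\infty}

\title{A short proof of exponential convergence for growth-fragmentation
semigroups with bounded fragmentation rates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\vspace{-0.8cm}

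\begin{abstract}
We consider the growth-fragmentation equation with bounded fragmentation
rate, in the regime where particles can grow from size zero. Cavalli
proved that the rescaled solutions converge exponentially fast to an
explicit profile whenever large particles multiply more slowly than the
population as a whole. We give a short and elementary proof of this
theorem. Since fragments are smaller than their parent, the eigenvalue
equation is an initial value problem, which can be solved for every value
of the spectral parameter. At the smallest value for which the solution
stays positive, the solution is bounded. Its reciprocal is then a Lyapunov
function for the tilted process, and convergence follows in operator norm.
\end{abstract}

\noindent\textit{Classification MSC:} 35Q92, 45K05, 47D06, 60J25.

\section{Introduction}

Consider particles that evolve independently of one another. A particle of
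size $x$ grows at speed $\tau(x)$ and splits at rate $B(x)$, and its
fragments have mean size distribution $k(x,y)\,dy$. The concentration
$u_t(x)$ of particles of size $x$ at time $t$ then obeys the
\emph{growth-fragmentation equation}
\[
\partial_t u_t(x)+\partial_x\bigl(\tau(x)u_t(x)\bigr)+B(x)u_t(x)
=\int_x^\infty B(y)k(y,x)u_t(y)\,dy,\qquad u_t(0)=0 .
\]
We work under the assumptions of Cavalli \cite{Cav}. The \emph{growth rate}
and the \emph{fragmentation rate} satisfy
\begin{gather}
\tau:[0,\infty)\to(0,\infty)\ \text{is continuously differentiable},
\qquad \int_1^\infty\frac{dx}{\tau(x)}=\infty, \label{tau}\\
B:[0,\infty)\to[0,\infty)\ \text{is continuous and bounded}. \label{B}
\end{gather}
The \emph{fragmentation kernel} $k\ge0$ and the mean number of fragments
$N(x):=\int_0^xk(x,y)\,dy$ satisfy
\begin{gather}
x\mapsto k(x,\cdot)\ \text{is continuous from $(0,\infty)$ to $L^1$},
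\qquad k(x,y)=0\ \text{for } y\ge x, \label{k}\\
N\ \text{extends to a bounded continuous function } [0,\infty)\to[1,\infty),
\label{N}\\
\lim_{x\to\infty}B(x)\int_0^Rk(x,y)\,dy=0\quad\text{for every } R>0.
\label{vague}
\end{gather}
Finally, we assume \emph{irreducibility}:
\begin{equation}\label{irr}
\text{for every $a>0$ there is $z>a$ such that}\quad
B(z)\int_0^ak(z,y)\,dy>0 .
\end{equation}

Let $\Cz$ be the space of continuous functions on $[0,\infty)$ that vanish
at infinity. The operator
\[
\A f(x):=\tau(x)f'(x)+B(x)\int_0^xf(y)k(x,y)\,dy-B(x)f(x),
\]
with domain $\{f\in\Cz\cap\mathcal C^1:\tau f'\in\Cz\}$, generates a strongly
continuous semigroup $(T_t)_{t\ge0}$ on $\Cz$ (see Section~\ref{sec2}).
It describes the weak solutions of the equation through
$\langle u_t,f\rangle=\langle u_0,T_tf\rangle$. One speaks of
\emph{Malthusian behaviour} when $T_t$, divided by an exponential in $t$,
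converges to an operator of rank one.

The limit is expressed in terms of an instrumental Markov process $X$,
which grows at speed $\tau$ and jumps from $x$ into $dy$ at rate
$B(x)k(x,y)\,dy$. Write $\p_x$ for its law started from $x$, and set
\[
g:=B(N-1)\ge0,\qquad
\cE_t:=\exp\Bigl(\int_0^tg(X_s)\,ds\Bigr),\qquad
H(y):=\inf\{t>0:X_t=y\}.
\]
Fix $x_0>0$, and define
\[
L_{x,y}(q):=\E_x\bigl[e^{-qH(y)}\cE_{H(y)};\,H(y)<\infty\bigr],\qquad
\lambda:=\inf\{q\in\mathbb R:L_{x_0,x_0}(q)<1\}.
\]
The number $\lambda$ is the \emph{Malthus exponent}. We write $L'_{x,y}$ for
the right derivative of the convex function $L_{x,y}$.

\subsection*{Main result}

Our purpose is to give a simple proof of the main theorem of \cite{Cav}
(Theorem~1.1 there). The proof yields it in the following uniform form.

\begin{thm}\label{main}
Assume \eqref{tau}--\eqref{irr} and
\begin{equation}\label{crit}
\limsup_{x\to\infty}B(x)\bigl(N(x)-1\bigr)<\lambda .
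\end{equation}
Define
\[
h(x):=L_{x,x_0}(\lambda),\qquad
\nu(dx):=\frac{dx}{h(x)\,\tau(x)\,|L'_{x,x}(\lambda)|}.
\]
Then $h$ is a positive function in $\Cz$, and $\nu$ is a finite measure with
$\langle\nu,h\rangle=1$. There are constants $C_*,\beta>0$ such that, for
every bounded measurable $f$ and all $x,t\ge0$,
\begin{equation}\label{conv}
\bigl|e^{-\lambda t}T_tf(x)-h(x)\langle\nu,f\rangle\bigr|
\le C_*e^{-\beta t}\norm f .
\end{equation}
\end{thm}

In particular, the error is $o(e^{-\beta't})$ for every $\beta'<\beta$, which
is the conclusion stated in \cite{Cav}.

\begin{rem}
Condition \eqref{irr} says exactly that $X$ is irreducible in $(0,\infty)$,
which is the standing assumption of \cite{Cav}. The inequality displayed
there to express this assumption omits the factor $B(z)$. This makes no
difference when $B>0$, but in general the factor is needed: if $B=0$ on
$[x_0,\infty)$, then $h$ vanishes there and $\nu$ is not defined.
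\end{rem}

The idea of the proof is as follows. The value $\A w(x)$ depends only on the
restriction of $w$ to $[0,x]$, so the problem $\A w=qw$, $w(0)=1$, has a
solution $w_q$ for \emph{every} $q$. Let $\rho$ be the smallest $q$ for
which $w_q$ stays positive. Under \eqref{crit}, a solution with $q$ near
$\rho$ that sets a new record far from the origin must increase from then
on. If $w_\rho$ were unbounded, we could therefore lower $\rho$. So $w_\rho$
is bounded, and $1/w_\rho$ is a Lyapunov function for the process tilted by
$w_\rho$. The formulas for $\lambda$, $h$ and $\nu$ are read off at the end.

\subsection*{Related results}

The Feynman--Kac approach, the function $L$ and the tilted process come from
Bertoin and Watson \cite{BW}. The proof in \cite{Cav} follows Bertoin
\cite{Ber19} and shows that $L_{x_0,x_0}$ is finite slightly to the left of
$\lambda$. To do so, it applies the Krein--Rutman theorem to the process
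killed outside suitable compact intervals, compares the resulting
eigenvalues, and estimates the excursions of $X$ in three regions. It then
appeals to Kendall's renewal theorem. None of these steps is needed here.

Villemonais and Watson \cite{VW} recover Cavalli's result, under weaker
regularity assumptions, as part of a much more general theory based on
quasi-stationary convergence of sub-Markov processes. Another general tool
is the non-conservative Harris theorem of Bansaye, Cloez, Gabriel and
Marguet \cite{BCGM}. Closest to ours is the scheme of Ca\~nizo, Gabriel and
Yolda\c s \cite{CGY}, who, for uniform and equal-mitosis kernels, tilt by an
eigenfunction and apply the classical Harris theorem. We follow that scheme.
Their eigenfunction, however, is a limit of Krein--Rutman eigenfunctions of
truncated problems, controlled by a maximum principle; see also \cite{BG}.

The functions $w_q$ are analogues of the scale functions of processes with
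one-sided jumps. Locating a decay parameter through the positivity of scale
functions is a known idea \cite{Ber97,Yam,NY}, and Horton and Watson
\cite{HW} use the scale functions of a L\'evy process in a
growth-fragmentation model. What we have not found elsewhere is the shooting
argument of Proposition~\ref{shoot}, which turns \eqref{crit} directly into a
bounded eigenfunction.

We use no result from these works. The form of Harris's theorem that we need
is proved in Lemma~\ref{harris}, by the argument of Hairer and Mattingly
\cite{HM}. Apart from basic facts on martingales and Markov processes, we
quote only the bounded perturbation theorem and the elementary renewal
theorem.

\subsubsection*{Outline of the paper}

Section~\ref{sec2} collects two lemmas on $X$. Section~\ref{sec3} constructs
the eigenfunction, and Section~\ref{sec4} proves Theorem~\ref{main}.
Section~\ref{sec5} gives an example.

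\section{Preliminaries on the instrumental Markov process}\label{sec2}

\subsection{Setup}

By \eqref{tau}, the map $x\mapsto\int_0^xdz/\tau(z)$ is a diffeomorphism of
$[0,\infty)$. Take it as the new size variable. The growth rate becomes $1$,
the kernel becomes $k(x,y)\tau(y)$, and $dx/\tau(x)$ becomes Lebesgue
measure. The assumptions are preserved, and so are the hitting times, $\cE$,
$L$ and $\lambda$. \emph{From now on we therefore assume that $\tau\equiv1$.}

Put $\Lambda:=\norm{BN}$ and
\[
Kf(x):=B(x)\int_0^xf(y)k(x,y)\,dy\quad(x>0),\qquad Kf(0):=B(0)N(0)f(0),
\]
so that $\A f=f'+Kf-Bf$. By \eqref{B}--\eqref{N}, the operator $K$ preserves
continuity on $[0,\infty)$, and by \eqref{vague} it is a bounded operator on
$\Cz$. A bounded perturbation of a generator is a generator with the same
domain \cite[Theorem~III.1.3]{EN}. Applied to the generator $f\mapsto f'$ of
the translations, this gives the semigroup $(T_t)$.

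The process $X$ is piecewise deterministic \cite{Dav}. It moves up at unit
speed and jumps down at rate at most $\Lambda$. Thus $X_t\le X_0+t$, and from
any starting point there is no jump before time $t$ with probability at
least $e^{-\Lambda t}$.

\subsection{The Feynman--Kac formula}

\begin{lem}\label{mart}
If $u\in\mathcal C^1([0,t]\times[0,\infty))$ solves $\partial_su+\A u=0$,
then $\cE_su(s,X_s)$, $0\le s\le t$, is a $\p_x$-martingale for every
$x\ge0$.
\end{lem}

\begin{proof}
Between jumps, the process has derivative
$\cE_s(\partial_su+\partial_xu+gu)(s,X_s)$. The compensator of its jumps has
density $\cE_s(Ku-BNu)(s,X_s)$. These two terms add up to
$\cE_s(\partial_su+\A u)(s,X_s)=0$. All terms are bounded, because
$X_s\le x+t$.
\end{proof}

Taking $u(s,\cdot)=T_{t-s}f$ with $f$ in the domain of $\A$, we get
\begin{equation}\label{FK}
T_tf(x)=\E_x[\cE_tf(X_t)].
\end{equation}
By density this holds on $\Cz$. It also defines $T_tf$ for bounded
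measurable $f$.

\subsection{Irreducibility and a Doeblin bound}

\begin{lem}\label{doeblin}
\textup{(i)} For all $x\ge0$ and $y>0$, we have $\p_x(H(y)<\infty)>0$.

\noindent\textup{(ii)} For every $b>0$ there are arbitrarily large $t$ for
which, with some $c>0$,
\[
\p_x(X_t\in dy)\ge c\,\mathbf 1_{[b,b+1]}(y)\,dy
\qquad\text{for all } x\in[0,b].
\]
\end{lem}

\begin{proof}
By \eqref{irr} and continuity, for each $a>0$ the rate of jumps into $(0,a)$
is positive on some open interval $I_a\subset(a,\infty)$.

(i) The set of $y>0$ that are hit from $x$ with positive probability
contains $(x,\infty)$, and with any point it contains all larger ones.
Suppose that its infimum $a$ is positive. Then, with positive probability,
$X$ reaches $I_a$, jumps below some $a'<a$ and grows to $a'$. This is a
contradiction.

(ii) Let $F$ be the law of $H(b)$ under $\p_b$. With positive probability,
the first jump takes $X$ from $I_b$ into $(0,b)$, and $X$ then grows back to
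$b$ without jumping. Given the time of the jump, the landing point has a
density. Hence $F\ge\varphi(s)\,ds$ for some bounded integrable
$\varphi\ge0$ with positive integral. The function $\varphi*\varphi$ is
continuous and nonzero, so it is positive on an open interval $I$. Then
$\varphi^{*2n}$ is continuous and positive on $nI$. For large $n$, we thus
have $F^{*2n}\ge c'\,ds$ on an interval $[t-b-1,t]$, with $c'>0$ and $t$ as
large as we wish.

Now start from $x\le b$. Consider the paths that grow to $b$ without
jumping, make $2n$ excursions from $b$ of total duration $s$, and then do not
jump until time $t$. They end at $y=x+t-s$. Every $y\in[b,b+1]$ corresponds
to some $s\in[t-b-1,t]$, and the two stretches without jumps then last at
most $b$ and $1$. So we may take $c=c'e^{-\Lambda(b+1)}$.
\end{proof}

\section{Construction of the eigenfunction}\label{sec3}

\subsection{An initial value problem}

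For $q\in\mathbb R$, we write the equation $\A w=qw$ as
\begin{equation}\label{ivp}
w'=(q+B)w-Kw,\qquad w(0)=1 .
\end{equation}
At the point $x$, the right-hand side is at most
$(|q|+2\Lambda)\max_{[0,x]}|w|$ in absolute value. So the $n$th term of the
Picard series is at most $((|q|+2\Lambda)x)^n/n!$. It follows that
\eqref{ivp} has a unique solution $w_q\in\mathcal C^1([0,\infty))$, and that
$w_q(x)$ is jointly continuous in $(q,x)$. Define
\[
Q:=\{q\in\mathbb R: w_q>0\text{ on }[0,\infty)\},\qquad \rho:=\inf Q .
\]

\begin{lem}\label{record}
Let $c\ge0$, and suppose that $g<q$ on $[c,\infty)$. If $w_q>0$ on $[0,c]$
and $w_q(c)=\max_{[0,c]}w_q$, then $q\in Q$.
\end{lem}

\begin{proof}
Let $x\ge c$ be such that $w_q$ is nondecreasing on $[c,x]$. Then
$w_q(x)=\max_{[0,x]}w_q$, so $Kw_q(x)\le B(x)N(x)w_q(x)$. By \eqref{ivp},
\[
w_q'(x)\ge(q-g(x))\,w_q(x)>0 .
\]
Hence the closed set of such $x$ has no largest element, and $w_q$ is
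nondecreasing on all of $[c,\infty)$.
\end{proof}

\subsection{Shooting in the spectral parameter}

\begin{prop}\label{shoot}
Assume \eqref{crit}. Then $\limsup_{x\to\infty}g(x)<\rho<\infty$, and
$w_\rho$ is positive and bounded.
\end{prop}

\begin{proof}
\emph{Bounds on $\rho$.} Lemma~\ref{record} with $c=0$ shows that $Q$
contains every $q>\norm g$, so $\rho<\infty$. If $q\in Q$, then
$e^{-qt}\cE_tw_q(X_t)$ is a positive martingale by Lemma~\ref{mart}.
Stopping it at $H(x_0)$ under $\p_{x_0}$ gives $L_{x_0,x_0}(q)\le1$. Since
$H(x_0)>0$, we get $L_{x_0,x_0}(q')<1$ for all $q'>q$. Thus $\lambda\le q$,
and so $\lambda\le\rho$. By \eqref{crit}, there are $b,\delta>0$ such that
\begin{equation}\label{gap}
g\le\rho-\delta\quad\text{on }[b,\infty).
\end{equation}

\emph{Positivity.} As a limit of positive functions, $w_\rho$ is
nonnegative. Suppose that it has a first zero $a>0$. Since
$w_\rho'\le(\rho+B)w_\rho$, it vanishes on $[a,\infty)$. By \eqref{ivp}, so
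does $Kw_\rho$. As $w_\rho>0$ on $[0,a)$, this contradicts \eqref{irr}.

\emph{Boundedness.} Suppose that $w_\rho(x)>\max_{[0,b]}w_\rho$ for some
$x>b$. By joint continuity, there is $q\in(\rho-\delta,\rho)$ such that $w_q$
is positive on $[0,x]$ and $w_q(x)>\max_{[0,b]}w_q$. The maximum of $w_q$
over $[0,x]$ is then attained at a point $c>b$. By \eqref{gap} and
Lemma~\ref{record}, $q\in Q$. This is impossible, since $q<\rho$.
\end{proof}

\section{Proof of the main result}\label{sec4}

Assume \eqref{crit}, and put $w:=w_\rho/w_\rho(x_0)$. We shall use only that
$w$ is positive and bounded, that $\A w=\rho w$, and that \eqref{gap} holds.
By Lemma~\ref{mart},
\[
\mathcal M_t:=e^{-\rho t}\cE_t\,w(X_t)/w(X_0)
\]
is a positive martingale and a multiplicative functional. Let $\pt_x$ be the
law with density $\mathcal M_t$ with respect to $\p_x$ on the events up to
time $t$. Under these laws, $X$ is a strong Markov process, and by
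\eqref{FK} its semigroup is
\begin{equation}\label{Pt}
P_tf=e^{-\rho t}\,T_t(wf)/w .
\end{equation}
Since $\mathcal M_t>0$, Lemma~\ref{doeblin}(i) also holds under $\pt_x$.

\subsection{Exponential convergence}

Set $V:=1/w$. Because $w$ is bounded, $\inf V>0$.

\begin{lem}\label{lyap}
The function $w$ vanishes at infinity, and there is $C>0$ such that
\begin{equation}\label{drift}
P_tV\le e^{-\delta t}V+C\qquad\text{for all } t\ge0 .
\end{equation}
\end{lem}

\begin{proof}
By \eqref{gap}, the continuous function $\psi:=(g-\rho+\delta)^+$ has
compact support. The derivative of $e^{(\delta-\rho)s}\cE_s$ is at most
$\psi(X_s)e^{(\delta-\rho)s}\cE_s$. Integrating and taking expectations, we
obtain
\begin{equation}\label{mass}
e^{-\rho t}T_t1\le e^{-\delta t}
+\int_0^te^{-\delta(t-s)}e^{-\rho s}T_s\psi\,ds .
\end{equation}
Choose $C$ with $\psi\le C\delta w$. Since $e^{-\rho s}T_sw=w$, the integral
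is at most $Cw$, and dividing by $w$ gives \eqref{drift}.

The integral in \eqref{mass} also belongs to $\Cz$, because $\psi\in\Cz$.
As $w=e^{-\rho t}T_tw\le\norm w\,e^{-\rho t}T_t1$, we get
$\limsup_{x\to\infty}w(x)\le\norm w\,e^{-\delta t}$ for every $t$.
\end{proof}

The set $\{V\le8C\}$ is thus contained in an interval $[0,b']$. Apply
Lemma~\ref{doeblin}(ii) to $b'$, with a time $t_0$ so large that
$e^{-\delta t_0}\le1/2$. Since $\cE_{t_0}\ge1$, the measures
$P_{t_0}(x,\cdot)$ with $V(x)\le8C$ all dominate the measure
\begin{equation}\label{minor}
c\,e^{-\rho t_0}\,\frac{w(y)}{\norm w}\,\mathbf 1_{[b',b'+1]}(y)\,dy ,
\end{equation}
whose mass we denote by $\alpha\in(0,1]$. The next lemma is Harris's theorem
for \eqref{drift} and \eqref{minor}; the proof is that of \cite{HM}.

\begin{lem}\label{harris}
The semigroup $(P_t)$ has an invariant probability measure $\pi$ with
$\langle\pi,V\rangle<\infty$, and there are $C_*,\beta>0$ such that
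\[
|P_tf(x)-\langle\pi,f\rangle|\le C_*e^{-\beta t}V(x)
\qquad\text{whenever } |f|\le V .
\]
\end{lem}

\begin{proof}
Put $D:=4C/\alpha$ and $d(x,y):=D+V(x)+V(y)$. Suppose that
$|f(x)-f(y)|\le d(x,y)$ for all $x,y$. Fix $x,y$ and let $W:=V(x)+V(y)$. If
$W>8C=2\alpha D$, then \eqref{drift} gives
\[
|P_{t_0}f(x)-P_{t_0}f(y)|\le D+W/2+2C\le D+3W/4 .
\]
If $W\le8C$, the common part \eqref{minor} cancels, so
\[
|P_{t_0}f(x)-P_{t_0}f(y)|\le(1-\alpha)D+W/2+2C=(1-\alpha/2)D+W/2 .
\]
Both bounds are at most $\theta\,d(x,y)$, where $\theta:=1-\alpha/6$.

By iteration, $|f|\le V$ implies
$|P_{nt_0}f(x)-P_{nt_0}f(y)|\le\theta^nd(x,y)$. Integrating against
$P_s(x,dy)$ and using \eqref{drift}, we find
\[
|P_{nt_0}f(x)-P_{nt_0+s}f(x)|\le\theta^n\bigl(D+C+2V(x)\bigr)
\qquad\text{for all } s\ge0 .
\]
Hence, as $t\to\infty$, the measures $P_t(x,\cdot)$ are Cauchy in the total
variation norm with weight $V$. Their limit $\pi$ is an invariant probability
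measure, and it does not depend on $x$ by the iterated bound. The last
display and $\inf V>0$ give the rate.
\end{proof}

Apply Lemma~\ref{harris} to $f/w$, with $f$ bounded, and multiply by $w(x)$.
By \eqref{Pt},
\begin{equation}\label{almost}
\bigl|e^{-\rho t}T_tf(x)-w(x)\langle\pi,f/w\rangle\bigr|
\le C_*e^{-\beta t}\norm f .
\end{equation}

\subsection{Identification of the limit}

\begin{lem}\label{kac}
For all $x\ge0$ and $y>0$, we have $\pt_x(H(y)<\infty)=1$. Moreover,
$m(y):=\Et_y[H(y)]$ is finite and $\pi(dy)=dy/m(y)$.
\end{lem}

\begin{proof}
Fix $y$, write $H=H(y)$, and let $p(z):=\pt_z(H<\infty)>0$. By the Markov
property, $\Et_x[p(X_t);\,H>t]=\pt_x(t<H<\infty)$. So, for every
$\varepsilon>0$,
\[
\pt_x(H>t)\le\varepsilon^{-1}\,\pt_x(t<H<\infty)
+\pt_x\bigl(p(X_t)<\varepsilon\bigr).
\]
Letting $t\to\infty$ and using Lemma~\ref{harris}, we get
$\pt_x(H=\infty)\le\pi(\{p<\varepsilon\})$. This tends to $0$ with
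$\varepsilon$, which proves the first claim.

The second claim is a version of Kac's formula. Start $X$ from $\pi$, and
let $n_t(y)$ be the number of visits to $y$ during $(0,t]$. These visits
form a renewal process with almost surely finite delay and mean spacing
$m(y)\in(0,\infty]$. For such a process, the elementary renewal theorem
\cite[Section~V.1]{Asm} states that $\Et_\pi[n_t(y)]/t\to1/m(y)$. By
stationarity, $\Et_\pi[n_j(y)]=j\,\Et_\pi[n_1(y)]$ for every integer
$j\ge1$. Hence $\Et_\pi[n_1(y)]=1/m(y)$. This number is positive, since $y$
is visited.

On $[0,1]$, the path consists of finitely many segments of slope one.
Therefore, for $f\ge0$,
\[
\langle\pi,f\rangle=\Et_\pi\Bigl[\int_0^1f(X_s)\,ds\Bigr]
=\Et_\pi\Bigl[\int_0^\infty f(y)\,n_1(y)\,dy\Bigr]
=\int_0^\infty\frac{f(y)}{m(y)}\,dy .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Stop $\mathcal M$ at $H(y)\wedge t$ and let $t\to\infty$. This shows that, on
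$\{H(y)<\infty\}$, the law $\pt_x$ has density $\mathcal M_{H(y)}$ with
respect to $\p_x$ on the events up to time $H(y)$. As $H(y)$ is finite
$\pt_x$-almost surely,
\[
L_{x,y}(q)=\frac{w(x)}{w(y)}\;\Et_x\bigl[e^{-(q-\rho)H(y)}\bigr],
\qquad q\in\mathbb R .
\]
With $x=y=x_0$, we see that $L_{x_0,x_0}(q)<1$ if and only if $q>\rho$, so
$\lambda=\rho$. With $y=x_0$ and $q=\rho$, we get $h=w$. With $x=y$,
monotone convergence gives $|L'_{y,y}(\lambda)|=m(y)$. By Lemma~\ref{kac}, it
follows that $\nu=\pi/w$. Thus $\nu$ has finite mass $\langle\pi,V\rangle$,
we have $\langle\nu,h\rangle=1$, and \eqref{almost} is \eqref{conv}.
\end{proof}

\section{An example}\label{sec5}

Section~\ref{sec4} applies to any bounded positive $\mathcal C^1$ solution of
$\A w=\rho w$ with $\rho>\limsup_{x\to\infty}g(x)$, and shows that
$\rho=\lambda$. So \eqref{crit} can be checked by exhibiting such a solution.
For instance, let
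\[
\tau\equiv1,\qquad k(x,y)=\frac2x\,\mathbf 1_{\{y<x\}},\qquad
B(x)=\frac{3+x}{(1+x)(1+2x)} .
\]
Then $g=B$ tends to $0$ at infinity, and $w(x)=(1+x)^{-2}$ solves $\A w=w$.
Hence \eqref{conv} holds with $\lambda=1$ and $h(x)=(1+x_0)^2/(1+x)^2$.

\end{document}
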